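\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\dbb}{\mathbb D}
\newcommand*{\tbb}{\mathbb T}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\oo}{\mathcal O}
\newcommand*{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Cyclic $2$-isometries with subnormal Cauchy dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every cyclic analytic $2$-isometry is the shift on a Dirichlet-type space $D(\mu)$. We prove that if its Cauchy dual is subnormal, then either $\mu$ is concentrated on two antipodal points, or $\mu$ has a strictly positive $C^\infty$ density. For rational densities we give a necessary and sufficient condition. It yields nonconstant densities for which the Cauchy dual is subnormal.
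\end{abstract}

\maketitle

\section{Introduction}
The Cauchy dual subnormality problem goes back to \cite[Question~2.11]{Ch}. Anand, Chavan, Jab{\l}o\'nski and Stochel answered it in the negative for $2$-isometries \cite{ACJS1}, and then for cyclic $2$-isometries \cite[Theorem~4.4]{ACJS2}. Their cyclic example depends on a parameter $x>0$ and is shown to work for small $x$. Chavan, Ghara and Reza \cite{CGR} then asked for all measures $\mu$ on the unit circle such that the shift on $D(\mu)$ has a subnormal Cauchy dual. Subnormality holds for multiples of arc length \cite{At}, for point masses \cite{BS,CGR}, and for measures concentrated on two antipodal points \cite[Theorem~2.4]{CGR}. Khasnis and Sholapurkar \cite{KS} showed, with computer assistance, that it fails for $\delta_1+\delta_i$. They asked for a classification of the finitely supported measures, and expected that only antipodal pairs give subnormality. Later preprints of Sholapurkar and collaborators, which we mention from memory, treat two non-antipodal unit masses and three equally spaced ones.

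We show that subnormality is exceptional. Unless $\mu$ is concentrated on two antipodal points, it forces $\mu$ to have a strictly positive $C^\infty$ density (Theorem~\ref{main}). This settles the problem for every measure without such a density, and in particular solves the problem of \cite{KS}. We also characterize subnormality for rational densities (Theorem~\ref{rat}). One might guess that the known examples exhaust the subnormal cases, but there is a further two-parameter family (Theorem~\ref{exist}). Finally, the example of \cite{ACJS2} works for every $x>0$ (Proposition~\ref{allx}). Smooth positive densities which are not rational remain undecided.

Section~2 realizes the Cauchy dual as a multiplication operator, and Section~3 proves the main theorem. Rational densities are treated in Section~4 and the examples in Section~5.

We now fix the terminology. A bounded Hilbert space operator $T$ is a {\em $2$-isometry} if $T^{*2}T^2-2T^*T+I=0$. In that case $T^*T\geqslant I$, and the {\em Cauchy dual} $T'=T(T^*T)^{-1}$ is a contraction. We call $T$ {\em analytic} if the ranges of its powers intersect in $\{0\}$. Write $\dbb$ for the open unit disc, $\tbb$ for its boundary, $m$ for normalized arc length, and $dA=dx\,dy/\pi$. Let $\oo$ be the space of functions holomorphic near $\overline\dbb$, and put $k_a(z)=(1-\bar az)^{-1}$.

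For a finite positive Borel measure $\mu$ on $\tbb$, set
\[
H(z)=\frac12\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\qquad z\in\dbb .
\]
The space $D(\mu)$ consists of those $f$ in the Hardy space $H^2$ for which
\[
\|f\|^2=\|f\|_{H^2}^2+\int_\dbb|f'|^2\,2\re H\,dA<\infty .
\]
We use the following results of Richter \cite{Ri}. Polynomials are dense in $D(\mu)$. Multiplication by $z$ on $D(\mu)$ is a cyclic analytic $2$-isometry, and
\begin{equation}\label{defect}
\|zp\|^2-\|p\|^2=\int|p|^2d\mu\quad\text{for every polynomial }p.
\end{equation}
Every cyclic analytic $2$-isometry is unitarily equivalent to such an operator. Moreover, any $2$-isometry is the orthogonal sum of a unitary operator and an analytic $2$-isometry \cite{Sh}. So the problem for cyclic $2$-isometries reduces to the spaces $D(\mu)$.

From now on $T$ denotes multiplication by $z$ on $D(\mu)$, and $S=T'$. Rotating $\mu$ replaces $T$ by a unimodular multiple, so it does not affect the subnormality of $S$.

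\section{The Cauchy dual as a multiplication operator}
The model below is the usual Cauchy duality (cf.\ \cite{Sh,Luo}). For $f\in D(\mu)$ define
\[
(Gf)(a)=\ip{f}{k_a}=\sum_{n\geqslant0}\ip{f}{z^n}a^n,\qquad a\in\dbb.
\]
The map $G$ is injective. Let $\ee$ be its range, normed so that $G$ is unitary.

Let $H^2(\mu)$ be the closure of the polynomials in $L^2(\mu)$, and let $V$ be multiplication by $\zeta$ on it. By \eqref{defect}, restriction of polynomials to $\tbb$ extends to a bounded operator $J\colon D(\mu)\to H^2(\mu)$ with dense range, and
\begin{equation}\label{J}
JT=VJ,\qquad T^*T=I+J^*J,\qquad Q:=S^*S=(I+J^*J)^{-1}.
\end{equation}

\begin{lem}\label{model}
The following hold.
\begin{enumerate}
\item[(i)] $G1=1$ and $GSf=zGf$. The $n$th Taylor coefficient of $f\in D(\mu)$ is $\ip{f}{S^n1}=\ip{Gf}{z^n}_\ee$. Polynomials are dense in $\ee$.
\item[(ii)] For $p\in\oo$ the function $Cp(z)=\int\frac{\zeta p(\zeta)}{\zeta-z}\,d\mu(\zeta)$ belongs to $\ee$, and
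\begin{equation}\label{G}
Gp(z)=p(z)+z\int\frac{\zeta\,(p(\zeta)-p(z))}{(\zeta-z)^2}\,d\mu(\zeta)=(1-zH')p+z(Cp)'.
\end{equation}
\item[(iii)] $H\in\ee$, and the reproducing kernel of $\ee$ at $a\in\dbb$ is
\[
Gk_a=k_a+\bar az\big(H+\overline{H(a)}\big)k_a^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\ip{f}{1}=f(0)$, so $G1=1$ and $T^*1=0$. Since also $S^*T=I$, we get $\ip{Sf}{1}=0$ and $\ip{Sf}{z^{n+1}}=\ip{f}{z^n}$. Thus $GSf=zGf$ and $GS^n1=z^n$. The last equality says that $S^n1$ represents the $n$th Taylor coefficient. In particular, these vectors span a dense subspace. This proves (i).

By \eqref{defect},
\[
\ip{z^n}{z^k}=\delta_{nk}+\min\{n,k\}\int\zeta^{n-k}d\mu .
\]
Comparing Taylor coefficients gives \eqref{G} and the formula for $Gk_a$. Finally, $Cp=GJ^*Jp$ and $H=C1-\frac12\mu(\tbb)$.
\end{proof}

By Lemma~\ref{model}(i) and the model for cyclic subnormal operators \cite{Co}, $S$ is subnormal if and only if there is a positive measure $\nu$ on $\overline\dbb$ such that
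\begin{equation}\label{nu}
\|q\|_\ee^2=\int|q|^2d\nu\quad\text{for every polynomial }q.
\end{equation}
This is the moment formulation of the problem used in \cite{CGR}. When \eqref{nu} holds, we regard $\ee$ as a subspace of $L^2(\nu)$. This identification respects multiplication by members of $\oo$. By Lemma~\ref{model}(iii), for $q\in\ee$ and $a\in\dbb$,
\begin{equation}\label{rep}
q(a)=\int q(z)\bigg(\frac1{1-a\bar z}+\frac{a\bar z\,\big(H(a)+\overline{H(z)}\big)}{(1-a\bar z)^2}\bigg)d\nu(z).
\end{equation}
Taking $a=0$ shows that
\begin{equation}\label{mean}
\int h\,d\nu=h(0)\quad\text{for every $h$ harmonic near $\overline\dbb$}.
\end{equation}
We shall also need the functionals
\[
\Lambda_a(q)=\int\frac{\bar z\,q(z)}{(1-a\bar z)^2}\,d\nu(z),\qquad q\in\ee,\ a\in\dbb .
\]
Expanding the integrand and using Lemma~\ref{model}(i), we obtain
\begin{equation}\label{Lam}
\Lambda_a(Gf)=f'(a),\qquad f\in D(\mu).
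\end{equation}

\section{Regularity of the measure}
In the three lemmas below we assume that
\begin{equation}\label{SA}
\begin{minipage}{0.85\textwidth}
$S$ is subnormal, $\nu$ satisfies \eqref{nu}, and $\mu$ is not concentrated on any set of the form $\{\zeta,-\zeta\}$.
\end{minipage}
\end{equation}
This assumption is invariant under rotations. Set $\varphi=S1$. Then $G\varphi=z$ and $\varphi'(a)=\Lambda_a(z)$.

\begin{lem}\label{low}
Suppose \eqref{SA} holds. Then there is $c>0$ such that $\re\varphi'(r)\geqslant cr^2$ for $0<r<1$. Moreover, $\mu$ has no atoms.
\end{lem}

\begin{proof}
By \eqref{mean},
\[
\varphi'(a)=1-\int\frac{1-|z|^2}{(1-a\bar z)^2}\,d\nu,
\qquad
\int\frac{1-|z|^2}{|1-a\bar z|^2}\,d\nu\leqslant\int\frac{1-|az|^2}{|1-a\bar z|^2}\,d\nu=1 .
\]
Hence $|\varphi'|\leqslant2$ on $\dbb$. For $0<|x|\leqslant2$ we have
\[
|x|^{-2}-\re x^{-2}=2(\im x)^2|x|^{-4}\geqslant\tfrac18(\im x)^2 .
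\]
Taking $x=1-r\bar z$ gives $\re\varphi'(r)\geqslant cr^2$ with $c=\frac18\int(1-|z|^2)(\im z)^2d\nu$.

Suppose that $c=0$. Then $(1-|z|^2)(z-\bar z)\nu=0$, which means that $(I-Q)S=S^*(I-Q)$. Put $\Delta=J^*J$. Since $S=TQ$ and $I-Q=Q\Delta=\Delta Q$, we get $\Delta T=T^*\Delta$. Thus $\int(\zeta-\bar\zeta)p\bar q\,d\mu=0$ for all polynomials $p,q$. So $\mu$ is concentrated on $\{1,-1\}$, contrary to \eqref{SA}.

As $\varphi'$ is bounded, the dilations of $\varphi$ converge to $\varphi$ both uniformly and in $D(\mu)$. So the first equality in \eqref{G} holds for $\varphi$. Evaluating it at $r$ gives
\[
(1-r)(r-\varphi(r))=r\int\frac{(1-r)\,\zeta\,(\varphi(\zeta)-\varphi(r))}{(\zeta-r)^2}\,d\mu(\zeta).
\]
Let $r\to1$. The left side tends to $0$. The integrand is bounded by $2$ and tends to $0$ for $\zeta\ne1$. At $\zeta=1$ its real part is at least $cr^2$. Therefore $\mu(\{1\})=0$, and by rotation $\mu$ has no atoms.
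\end{proof}

\begin{lem}\label{smooth}
Suppose \eqref{SA} holds. Then all derivatives of $H$ are bounded on $\dbb$. Consequently $d\mu=w\,dm$, where $w=2\re H\in C^\infty(\tbb)$.
\end{lem}

\begin{proof}
Suppose first that $H$ is rational. For $\zeta\in\tbb$ we have $(1-r)H(r\zeta)\to\mu(\{\zeta\})=0$ as $r\to1$. So $H$ has no poles on $\tbb$, and we are done.

Now assume that $H$ is not rational. By rotation and compactness, it suffices to show that each derivative of $H$ is bounded in the intersection of $\dbb$ with some neighbourhood of $1$. Fix $j\geqslant3$. Since $|z-a|\leqslant|1-a\bar z|$ for $z\in\overline\dbb$ and $a\in\dbb$,
\begin{equation}\label{bdd}
\sup_{z\in\overline\dbb,\ a\in\dbb}\bigg|\frac{\partial^l}{\partial a^l}\,\frac{(z-a)^j}{(1-a\bar z)^2}\bigg|<\infty,\qquad 0\leqslant l\leqslant j-2 .
\end{equation}
By dominated convergence, $\ell(q)=\lim_{r\to1}\Lambda_r((z-r)^jq)$ exists for every $q\in\ee$ and defines a bounded functional on $\ee$.

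{\em Step 1: $\ell\neq0$.} Suppose that $\ell=0$. Put $g(z)=(z-r)^{j+1}$. Then
\[
g(\zeta)-g(z)=g'(z)(\zeta-z)+(\zeta-z)^2\sum_{i=0}^{j-1}(i+1)(z-r)^i(\zeta-r)^{j-1-i}.
\]
Hence, by \eqref{G}, for every polynomial $p$,
\[
G(gp)=g\,Gp+zg'\,Cp+\sum_{i=0}^{j-1}(i+1)\,z(z-r)^i\int(\zeta-r)^{j-1-i}\zeta p(\zeta)\,d\mu(\zeta).
\]
Apply $\Lambda_r$. By \eqref{Lam}, the left side gives $(gp)'(r)=0$. Since $Gp,Cp\in\ee$ and $\ell=0$, the first two terms on the right give quantities that tend to $0$ as $r\to1$. Thus $\int P_r\,\zeta p\,d\mu\to0$, where
\[
P_r(\zeta)=\sum_{i=0}^{j-1}(i+1)\,\Lambda_r\big(z(z-r)^i\big)\,(\zeta-r)^{j-1-i}.
\]
The coefficient of $\zeta^{j-1}$ in $P_r$ is $\varphi'(r)$. By Lemma~\ref{low}, it stays away from $0$ as $r\to1$. Divide $P_r$ by the largest modulus of its coefficients and pass to a subsequence. In the limit we obtain a polynomial $P\neq0$ with $\int P\zeta^k\,d\mu=0$ for all $k\geqslant1$. So the Taylor coefficients of $H$ satisfy a nontrivial linear recurrence. Hence $H$ is rational, a contradiction.

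{\em Step 2.} Choose a polynomial $q$ with $\ell(q)\ne0$, and apply \eqref{rep} to $(z-a)^jq$. This gives $aH(a)Y(a)+Z(a)=0$, where
\[
Y(a)=\int\frac{\bar z(z-a)^jq}{(1-a\bar z)^2}\,d\nu,\qquad
Z(a)=\int\frac{(z-a)^jq}{(1-a\bar z)^2}\Big(1-a\bar z+a\bar z\,\overline{H(z)}\Big)d\nu .
\]
By \eqref{bdd} and since $H\in L^2(\nu)$, the derivatives of $Y$ and $Z$ up to order $j-2$ are bounded on $\dbb$. In particular $Y$ is Lipschitz, and $Y(a)\to\ell(q)\ne0$ as $a\to1$. So the derivatives of $H=-Z/(aY)$ up to order $j-2$ are bounded near $1$. As $j$ is arbitrary, the proof is complete.
\end{proof}

\begin{lem}\label{pos}
Suppose \eqref{SA} holds. Then the density $w$ has no zeros on $\tbb$.
\end{lem}

\begin{proof}
Let $\rho=(1-|z|^2)\nu$ and $R=(I+JJ^*)^{-1}$. By \eqref{J}, $JS=VRJ$ and $I-Q=J^*RJ$. Hence
\[
\int Gf\,\overline{Gg}\,d\rho=\ip{RJf}{Jg},\qquad f,g\in D(\mu).
\]
The Cauchy--Schwarz inequality gives
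\[
\Big|\int Gf\,\overline{zGg}\,d\rho\Big|^2\leqslant\int|zGf|^2d\rho\int|Gg|^2d\rho .
\]
With $x=RJf$ and $y=Jg$, this reads
\[
|\ip{x}{VRy}|^2\leqslant\ip{RVx}{Vx}\,\ip{Ry}{y}.
\]
By density, the last inequality holds for all $x,y\in H^2(\mu)$. Taking $x=Vy$, we get $\ip{Ry}{y}\leqslant\ip{RV^2y}{V^2y}$. As $V$ is an isometry,
\[
\ip{(I-R)V^2y}{V^2y}\leqslant\ip{(I-R)y}{y}.
\]
Since $(1+\|J\|^2)^{-1}JJ^*\leqslant I-R\leqslant JJ^*$, there is a constant $M$ such that $\|J^*V^2y\|\leqslant M\|J^*y\|$. Therefore
\[
\Big|\int\zeta y\,d\mu\Big|=|\ip{J^*V^2y}{z}|\leqslant M\|z\|\,\|J^*y\|,\qquad y\in H^2(\mu).
\]
By the Riesz theorem, there is $f\in D(\mu)$ with $\int\zeta y\,d\mu=\ip{y}{Jf}$ for all $y\in H^2(\mu)$. Because $w$ is bounded, $Jf$ is the boundary function of $f\in H^2$.

Put $h=1-zf$. Then $\int\zeta^k\,\bar hw\,dm=0$ for all $k\geqslant1$, that is, $\bar hw\in H^2$. So $|h|^2w$ is a real function in $H^1$, and hence a constant. This constant is positive, since $h\neq0$ a.e.\ and $\mu\ne0$. Thus $1/w$ is integrable. This is impossible if the nonnegative smooth function $w$ has a zero.
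\end{proof}

Lemmas~\ref{smooth} and~\ref{pos} prove the main result.

\begin{thm}\label{main}
Let $\mu$ be a finite positive Borel measure on $\tbb$. If the Cauchy dual of multiplication by $z$ on $D(\mu)$ is subnormal, then one of the following holds{\em :}
\begin{enumerate}
\item[(i)] $\mu$ is concentrated on $\{\zeta,-\zeta\}$ for some $\zeta\in\tbb$,
\item[(ii)] $d\mu=w\,dm$, where $w\in C^\infty(\tbb)$ and $w>0$ everywhere on $\tbb$.
\end{enumerate}
\end{thm}

In case (i) the Cauchy dual is always subnormal \cite[Theorem~2.4]{CGR}, and $T^*T-I$ has rank at most $2$. In case (ii) the norm of $D(\mu)$ is equivalent to that of the classical Dirichlet space $D(m)$. This gives the following.

\begin{cor}
If $\mu$ has a nonzero singular part, in particular if $\mu$ is finitely supported, then $S$ is subnormal if and only if $\mu$ is concentrated on two antipodal points. If a cyclic $2$-isometry $W$ has a subnormal Cauchy dual, then either $W^*W-I$ has rank at most $2$, or the analytic part of $W$ is similar to the Dirichlet shift.
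\end{cor}

\section{Rational densities}
In this section $d\mu=w\,dm$, where $w$ is a rational function. In view of Theorem~\ref{main}, we may assume that $w>0$ on $\tbb$. Then $H$ is a rational function in $\oo$, $G$ maps $\oo$ into $\oo$, and
\[
w(z)=H(z)+\overline{H(1/\bar z)}.
\]
Let $\Pi$ be the monic polynomial whose zeros are the poles of $w$ in $\dbb$, counted with multiplicity, and let $d=\deg\Pi$. Set
\[
\varrho=\frac{1-zH'}{zw}-\frac1z,\qquad u=zw\Pi,\qquad v=u'+u\varrho .
\]
Then $u,v\in\oo$. If $p\in\Pi\oo$, then $Cp=wp$ by Cauchy's formula. So \eqref{G} gives
\begin{equation}\label{loc}
G(\Pi h)=uh'+vh,\qquad h\in\oo .
\end{equation}
Let $N$ be the finite set of zeros of $u$ in $\dbb$, and let $N_0=\{\lambda\in N\colon v(\lambda)=0\}$.

Denote by $\Phi$ a nonzero, in general multivalued, solution of $\Phi'=\varrho\Phi$. It is locally holomorphic and zero-free on $\overline\dbb\setminus N$. For $z=e^{i\theta}$,
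\[
\frac{d}{d\theta}\log|\Phi|^2=\frac{2\im(zH')}{w}=-\frac{d}{d\theta}\log w .
\]
So we can, and do, normalize $\Phi$ by $w|\Phi|^2=1$ on $\tbb$.

\begin{thm}\label{rat}
The operator $S$ is subnormal if and only if the following two conditions hold{\em :}
\begin{enumerate}
\item[(i)] all poles of $\varrho$ in $\dbb$ are simple, and their residues are real and greater than~$-1$,
\item[(ii)] there are numbers $c_\lambda\geqslant0$, $\lambda\in N_0$, such that the measure
\begin{equation}\label{form}
\nu=|\Phi|^2dA|_\dbb+\sum_{\lambda\in N_0}c_\lambda\delta_\lambda
\end{equation}
satisfies $\int|Gp|^2d\nu=\|p\|^2$ for all polynomials $p$ of degree less than $d$.
\end{enumerate}
In that case $\nu$ is the measure in \eqref{nu}.
\end{thm}

\begin{proof}
Condition (i) says precisely that $|\Phi|^2$ is single-valued and integrable on $\dbb$.

Assume (i), and let $h,q\in\oo$. Off $N$ we have $(uh'+vh)\bar q|\Phi|^2=\partial(uh\bar q|\Phi|^2)$. Let $\chi_\varepsilon$ be a cutoff function which vanishes within distance $\varepsilon$ of $N$, equals $1$ beyond distance $2\varepsilon$, and has gradient $O(1/\varepsilon)$. The functions $u\,\partial\chi_\varepsilon$ are uniformly bounded, and their supports shrink to $N$. So Green's formula $\int_\dbb\partial F\,dA=\int_\tbb F\bar z\,dm$ applies to $F=uh\bar q|\Phi|^2$ with no contribution from $N$. Both $u$ and $v$ vanish on $N_0$. Hence, by \eqref{loc}, every measure of the form \eqref{form} satisfies
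\begin{equation}\label{dual}
\int Gp\;\bar q\,d\nu=\int_\tbb p\bar q\,dm,\qquad p\in\Pi\oo,\ q\in\oo .
\end{equation}
By the definition of $G$, we have $\int_\tbb p\,\overline{Gq}\,dm=\ip{p}{q}$. Consequently the Hermitian form
\begin{equation}\label{B}
B(p,q)=\int Gp\,\overline{Gq}\,d\nu-\ip{p}{q},\qquad p,q\in\oo,
\end{equation}
vanishes whenever one of its arguments lies in $\Pi\oo$. It is therefore a form on the $d$-dimensional space $\oo/\Pi\oo$.

If (ii) holds as well, then $B=0$. So the norms of $\ee$ and $L^2(\nu)$ agree on the dense subspace $G\oo$ of $\ee$. Convergence in $\ee$ implies pointwise convergence on $\dbb$, and $\nu$ is concentrated on $\dbb$. Hence the norms agree on all of $\ee$. This gives \eqref{nu}, so $S$ is subnormal.

Conversely, suppose that a measure $\nu$ satisfies \eqref{nu}. Then \eqref{dual} holds by Lemma~\ref{model}(i). Thus $\int(u\,\partial P+vP)\,d\nu=\int\Pi P\,dm$ for all polynomials $P$ in $z$ and $\bar z$, and hence for all smooth $P$. In the sense of distributions,
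\[
v\nu-\partial(u\nu)=\Pi m .
\]
Near a point of $\overline\dbb\setminus N$ choose a branch of $\Phi$. Since $v=u'+u\varrho$, the equation becomes
\[
\partial\big(\nu/|\Phi|^2\big)=-\bar z\,m=\partial(1_\dbb\,dA).
\]
A real distribution annihilated by $\partial$ is locally constant. As $\nu$ vanishes outside $\overline\dbb$, it follows that $\nu=|\Phi|^2dA|_\dbb$ near $\tbb$. It also follows that on $\dbb\setminus N$ the density of $\nu$ is locally a constant multiple of $|\Phi|^2$. Since $\dbb\setminus N$ is connected, $|\Phi|^2$ is single-valued and equal to this density. This proves (i).

What remains of $\nu$ is a sum $\sum_{\lambda\in N}c_\lambda\delta_\lambda$. The identity \eqref{dual} holds both for $\nu$ and for $|\Phi|^2dA|_\dbb$. Subtracting, we get $c_\lambda v(\lambda)=0$ for every $\lambda\in N$. So $\nu$ has the form \eqref{form}, and (ii) follows from \eqref{nu}.
\end{proof}

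Condition (i) at the origin gives the following.

\begin{cor}\label{zero}
If $S$ is subnormal, then $w(0)\in(0,\infty)$. In particular, $S$ is not subnormal when $w$ is a nonconstant trigonometric polynomial.
\end{cor}

\section{Main examples}
For $d=0$ the density is constant, and Theorem~\ref{rat} recovers the known subnormality of $S$. We now settle the case $d=1$. Here
\begin{equation}\label{w}
w(\zeta)=\kappa\,\frac{|\zeta-\lambda|^2}{|\zeta-\beta|^2},\qquad\zeta\in\tbb,
\end{equation}
with $\kappa>0$ and distinct $\lambda,\beta\in\dbb$. The corresponding rational function takes the value $\kappa\lambda/\beta$ at $0$. By Corollary~\ref{zero}, $S$ can be subnormal only if $\lambda,\beta\in(0,1)$ after a rotation. We assume this from now on, and define $s$ and $\alpha$ by
\begin{equation}\label{alpha}
s=\frac{\beta}{\kappa\lambda},\qquad
\alpha(1-\lambda^2)=\frac{(\beta-\lambda)^2}{1-\beta^2}-\frac{s(\beta-\lambda)(1-\lambda\beta)}{\beta}.
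\end{equation}
For real $t$, put
\[
F_t=\sum_{k=0}^\infty\binom tk\binom\alpha k(1-\lambda^2)^k .
\]

\begin{pro}\label{one}
For the density \eqref{w} with $\lambda,\beta\in(0,1)$, the operator $S$ is subnormal if and only if $\alpha>-1$ and $\beta F_s=\lambda F_{s-1}$.
\end{pro}

\begin{proof}
The function $(1-zH')/(zw)$ has at most simple poles, located at $0$, $\lambda$, $1/\lambda$ and $1/\beta$. Its residue is $s$ at $0$ and $1$ at $1/\beta$, and it behaves like $s/z$ at infinity. So the residues at $\lambda$ and $1/\lambda$ add up to $-1$. The function vanishes at the pole $\beta$ of $w$, and this identifies its residue at $\lambda$ as the number $\alpha$ in \eqref{alpha}. Therefore
\[
\Phi(z)=\kappa^{-1/2}z^{s-1}(\lambda-z)^\alpha(1-\lambda z)^{-1-\alpha}(1-\beta z).
\]
Condition (i) of Theorem~\ref{rat} is thus equivalent to $\alpha>-1$. Assume that it holds. The zeros $0$ and $\lambda$ of $u$ are simple, and $v/u$ has residues $s$ and $\alpha+1$ there. So $N_0=\varnothing$ and $\nu=|\Phi|^2dA|_\dbb$.

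We claim that $S$ is subnormal if and only if
\begin{equation}\label{repr}
\int\bar q\,d\nu=0\quad\text{for all $q\in\oo$ with $q(0)=0$}.
\end{equation}
Necessity follows from \eqref{mean}. For sufficiency, note that the form \eqref{B} is a multiple of $p(\beta)\overline{q(\beta)}$. Since $G1=1$ and $(Gz)(0)=0$, \eqref{repr} gives $B(1,z)=0$. As $\beta\ne0$, we get $B=0$, which is condition (ii).

To compute the integral in \eqref{repr}, take a branch of $\Phi$ on $\cbb\setminus[0,\infty)$ and set
\[
U(z)=\overline{\Phi(z)}\int_{1/\bar z}^{z}\Phi(t)\,dt,\qquad z\in\overline\dbb\setminus[0,1].
\]
Then $\partial U=|\Phi|^2$, and $U=0$ on $\tbb$. Different branches of $\Phi$ differ by unimodular factors, which do not affect $U$. Hence $U$ is continuous across $(\lambda,1)$.

Let $\Phi_0$ be the branch on $\{\re z>0\}\setminus[\lambda,1/\lambda]$ that is positive on $(0,\lambda)$. Let $I=\oint\Phi_0\,dz$, taken counterclockwise around $[\lambda,1/\lambda]$. For $x\in(0,\lambda)$, the paths from $1/x$ to $x$ above and below this segment differ by such a loop. So
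\[
U(x+i0)-U(x-i0)=I\,\Phi_0(x).
\]
Near $0$ we have $U=O(1/|z|)$, because $\Phi=O(|z|^{s-1})$ both at $0$ and at infinity. Near $\lambda$ we have
\[
U=O\big(1+|z-\lambda|^\alpha\,\big|\log|z-\lambda|\big|\big)=o(1/|z-\lambda|).
\]
Thus, if $q(0)=0$, small circles around $0$ and $\lambda$ contribute nothing to Green's formula for $U\bar q$, and
\[
\int\bar q\,d\nu=\frac{iI}{2\pi}\int_0^\lambda\overline{q(x)}\,\Phi_0(x)\,dx .
\]
The last integral is positive for $q=z$. So \eqref{repr} is equivalent to $I=0$.

Finally, put $y=z-1/\lambda$ and $L=1/\lambda-\lambda$. Then
\[
z^t(\lambda-z)^\alpha(1-\lambda z)^{-1-\alpha}=-\lambda^{-1-\alpha-t}\,(1+\lambda y)^t\,(1+L/y)^\alpha\,y^{-1}.
\]
Expand both binomials on a circle $|y|=r$ with $L<r<1/\lambda$, and use $\lambda L=1-\lambda^2$. This yields
\[
I=-2\pi i\,\kappa^{-1/2}\lambda^{-1-\alpha-s}\,(\lambda F_{s-1}-\beta F_s).\qedhere
\]
\end{proof}

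\begin{thm}\label{exist}
Every pair $(s,\alpha)$ sufficiently close to $(2,-\frac12)$ arises through \eqref{alpha} from a nonconstant density \eqref{w} for which $S$ is subnormal. In particular, multiples of $m$ and measures on two antipodal points are not the only measures for which the Cauchy dual is subnormal.
\end{thm}

\begin{proof}
Regard $s$, $\alpha$ and $\lambda$ as independent variables. Put $\beta=\lambda F_{s-1}/F_s$ and
\[
\Theta=\frac{(\beta-\lambda)^2}{1-\beta^2}-\frac{s(\beta-\lambda)(1-\lambda\beta)}{\beta}-\alpha(1-\lambda^2).
\]
By Proposition~\ref{one}, it suffices to find $\lambda$ with $0<\lambda<\beta<1$ and $\Theta=0$, and then to take $\kappa=\beta/(s\lambda)$.

Let $s=2$, $\alpha=-\frac12$, $y=\lambda^2$ and $D=3+2y+3y^2$. Then $F_1=(1+y)/2$ and $F_2=D/8$, so $\beta=4\lambda(1+y)/D$. We compute
\begin{gather*}
\beta-\lambda=\frac{\lambda(1-y)(1+3y)}{D},\qquad
1-\lambda\beta=\frac{(1-y)(3+y)}{D},\\
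1-\beta^2=\frac{(1-y)^2(9+14y+9y^2)}{D^2}.
\end{gather*}
Hence $\lambda<\beta<1$ for every $\lambda\in(0,1)$, and
\[
\Theta=\frac{y(1+3y)^2}{9+14y+9y^2}-\frac{(1-y)^2(1+3y)(3+y)}{2(1+y)D}+\frac{1-y}2 .
\]
Thus $\Theta=-\frac29y+O(y^2)$ as $y\to0$, while $\Theta\to\frac12$ as $y\to1$. Choose $0<\lambda_1<\lambda_2<1$ with $\Theta<0$ at $\lambda_1$ and $\Theta>0$ at $\lambda_2$. By continuity, these two inequalities persist for $(s,\alpha)$ near $(2,-\frac12)$, and so does $\lambda<\beta<1$ on $[\lambda_1,\lambda_2]$. The intermediate value theorem completes the proof.
\end{proof}

For $(s,\alpha)=(2,-\frac12)$, a solution is approximately $\lambda=0.271$, $\beta=0.368$, $\kappa=0.679$.

We now return to the operators studied in \cite{ACJS2}. They act on a Hilbert space with orthonormal basis $\{e_n\}_{n=0}^\infty$ by
\[
We_0=b_0e_0+b_1e_1,\qquad We_n=b_{n+1}e_{n+1},\quad n\geqslant1 .
\]
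The example behind \cite[Theorem~4.4]{ACJS2} has $b_0^2=\frac12$, $b_1^2=\frac12+x$ and $b_2^2=\frac{1+3x}{1+2x}$. The next result covers it for every $x>0$.

\begin{pro}\label{allx}
If $W$ is a $2$-isometry, $b_0b_1\ne0$ and $|b_2|>1$, then $W'$ is not subnormal.
\end{pro}

\begin{proof}
Put $\gamma=|b_0|^2+|b_1|^2$, $\lambda=b_0/\gamma$ and $s=1/(|b_2|^2-1)$. Since $\gamma=\|We_0\|^2\geqslant1$, we have $0<|\lambda|<1$. The operator $W^*W$ is diagonal, so
\[
(W'-\lambda)e_0=(b_1/\gamma)\,e_1,\qquad W'e_n=e_{n+1}/\bar b_{n+1},\quad n\geqslant1.
\]
As $W$ is a $2$-isometry, $\|W^ne_1\|^2=1+n/s$. Hence
\[
\ip{W'^ne_1}{W'^ke_1}=\frac{s\,\delta_{nk}}{s+n}=\int_\dbb z^n\bar z^k\,s|z|^{2s-2}dA .
\]
Suppose that $W'$ has a normal extension, and let $\sigma$ be its scalar spectral measure at $e_0$. Comparing moments, we find that $|z-\lambda|^2\sigma=|b_1/\gamma|^2s|z|^{2s-2}dA|_\dbb$. So $\sigma$ has infinite mass near $\lambda$, which is absurd.
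\end{proof}

\begin{rem}
Theorems~\ref{main} and~\ref{rat} give a criterion for every measure except those with a strictly positive smooth density that is not rational. We do not know whether any such density gives a subnormal Cauchy dual. Nor do we know whether the conditions of Theorem~\ref{rat} can be met with $d\geqslant2$.
\end{rem}

\end{document}
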